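# The Pathwidth Threshold for Nash Equilibria in Two-action Graphical Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Nash equilibria of two-action graphical games can be found efficiently on paths, but finding them is PPAD-complete on graphs of some constant pathwidth. The width at which the problem becomes hard has been open. We show that it is two. For pathwidth one, we compute an exact equilibrium with a quadratic number of arithmetic operations. The algorithm works bottom up on sets of attainable strategies. These sets can have exponentially many pieces, so it follows a single piece that is guaranteed to survive. For pathwidth two, we prove PPAD-completeness, even on outerplanar graphs of maximum degree three.

## 1 Introduction

Graphical games (Kearns et al. 2001) were introduced in the hope that sparse interaction would make equilibria easy to compute. Elkind et al. (2006) confirmed this for two-action games on paths and cycles, and refuted it for graphs of constant pathwidth. Goldberg (2011) records as open the exact pathwidth needed for PPAD-completeness. In this paper, we determine it.

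### 1.1 Problem Definition

A *two-action graphical game* has one player at each of the $n$ vertices of a graph. Every player chooses action 0 or 1. Her payoff is read from a table of rationals indexed by her own action and those of her neighbors. In a *polymatrix* game, it is a sum of terms that each involve at most one neighbor.

A graph has *pathwidth* at most $k$ if there is a sequence of *bags*, each of at most $k+1$ vertices, such that every edge lies in a bag and every vertex occupies a nonempty interval of the sequence. The connected graphs of pathwidth at most one are the *caterpillars*. A caterpillar is a path, called the *spine*, with any number of leaves attached to each spine vertex.

### 1.2 Equilibria

Write $x_v$ for the probability that player $v$ chooses action 1. Her *gain* $G_v$ is the expected payoff of action 1 minus that of action 0. It is affine in each neighbor's strategy separately. The strategy $x_v$ is a *best response* if

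$$x_v<1 \Rightarrow G_v\le 0 \qquad\text{and}\qquad x_v>0\Rightarrow G_v\ge 0. \tag{1}$$

In an *equilibrium*, every player plays a best response. In an *$\epsilon$-equilibrium*, no player can improve her payoff by more than $\epsilon$.

As a small example, take a path of three players with

$$G_1=2x_2-1,\qquad G_2=1-2x_1-x_3/2,\qquad G_3=3x_2-1.$$

If $x_2>1/2$, then $x_1=1$ and $G_2<0$, contradicting (1). The case $x_2<1/2$ fails similarly. So the only equilibrium is $(1/4,1/2,1)$. Player 1 is indifferent, and her strategy is dictated by Player 3, who is not her neighbor.

### 1.3 The Threshold

**Theorem 1** *An exact equilibrium of a two-action graphical game of pathwidth at most one can be found with $O(n^2)$ arithmetic operations on numbers of polynomial length.*

**Theorem 2** *Given a two-action graphical game of pathwidth at most two and $\epsilon>0$ in binary, finding an $\epsilon$-equilibrium is PPAD-complete. This holds even on outerplanar graphs of maximum degree three.*

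Theorem 2 is stated for $\epsilon$-equilibria because exact equilibria of graphical games can be irrational. Its hardness applies to exact equilibria as well. Membership in PPAD is known for graphical games with $\epsilon$ in binary, and for exact equilibria of polymatrix games (Daskalakis et al. 2009, Etessami and Yannakakis 2010).

### 1.4 Challenges

The example shows that we cannot fix one strategy for Player 1 and move on. Littman et al. (2006) met the same difficulty in game trees, and resolved it by computing the whole set of equilibrium outcomes of each subgame. Their sets are unions of axis-parallel pieces. A deterministic choice truncates a piece, and an indifferent player's randomization fills in a new one. Both operations distribute over unions. Our algorithm works with sets of a similar kind.

Number the spine $1,\dots,m$, and add dummy players $0$ and $m+1$ who affect no payoff. Write $G_i(a,y,c)$ for the gain of spine player $i$ when $x_{i-1}=a$, her leaves play the vector $y$, and $x_{i+1}=c$.

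Let $U_1=[0,1]^2$. For $i>1$, let $U_i$ contain $(a,b)$ if players $1,\dots,i-1$ and their leaves have strategies, with $x_{i-1}=a$, that are all best responses when $x_i=b$. Then $(b,c)\in U_{i+1}$ exactly when there are $(a,b)\in U_i$ and a best response $y$ of the leaves to $b$ such that

$$b \text{ is a best response to the gain } G_i(a,y,c). \tag{2}$$

Both operations appear in (2). If $b\in\{0,1\}$, an inequality truncates the range of $c$. If the gain is zero, $b$ is free to fill in a segment.

Unlike the sets for game trees, the $U_i$ are too large to store. Give each spine player $i\ge2$ one leaf with gain $x_i-1/2$, and put

$$G_1=3c-1,\qquad G_i=c-2a+y\ \ (i\text{ even}),\qquad G_i=2c-a-y\ \ (i\ge3\text{ odd}).$$

Then $U_2$ contains $[0,1/2]\times\{1/3\}$. Suppose $i$ is even and $U_i$ contains $[0,1/2]\times\{t\}$ with $t<1/2$, or $[1/2,1]\times\{t\}$ with $t>1/2$. Then $U_{i+1}$ contains $\{t\}\times[0,1]$, so $U_{i+2}$ contains both $[0,1/2]\times\{t/2\}$ and $[1/2,1]\times\{(t+1)/2\}$. Hence $U_{2k+2}$ contains horizontal segments at $2^k$ different heights.

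Since $c$ has a nonzero coefficient in every $G_i$, induction on (2) also places each $U_i$, $i\ge 2$, within finitely many axis-parallel lines. Representing $U_{2k+2}$ therefore takes at least $2^k$ rectangles.

Distributivity offers a way out. Applying (2) to one piece of $U_i$ yields pieces of $U_{i+1}$, so it is enough to keep one piece at each step. The task is to choose one that later players will not eliminate.

### 1.5 Related Work

The sets $U_i$, and their representation by rectangles, go back to Kearns et al. (2001). For bounded-degree trees, they gave an exponential-time exact algorithm and an approximation algorithm polynomial in $1/\epsilon$. Littman et al. (2001) proposed keeping only part of each set, but Elkind et al. (2006) showed that the proposed algorithm is incorrect.

Elkind et al. also solved paths and cycles, proved an exponential lower bound for two-pass algorithms on trees of pathwidth two, and proved PPAD-completeness at constant pathwidth. Their constant is at most four (see Deligkas et al. 2020). Table 1 places our results beside theirs.

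| graph | complexity | source |
|---|---|---|
| paths and cycles | polynomial | Elkind et al. (2006) |
| **pathwidth 1** | **polynomial** | **Theorem 1** |
| **pathwidth 2** | **PPAD-complete** | **Theorem 2** |
| pathwidth 4 | PPAD-complete | Elkind et al. (2006) |

Table 1: Finding an equilibrium with two actions per player.

With more actions, Deligkas et al. (2020) proved hardness for polymatrix games on caterpillars (20 actions) and paths (400 actions). Lampis and Lu (2026) study width parameters for pure equilibria.

Our reduction shares its outline with those of Mehta (2018) and Deligkas et al. (2020): it samples a two-dimensional Brouwer instance at several nearby points. Like Deligkas et al., we pack many bits into one real number. We also use Moore's (1990) encoding of a tape as a point of the plane, and Bennett's (1973) device of undoing a computation. The new difficulty is that pathwidth two leaves room for only two real registers, and the input occupies both.

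## 2 The Caterpillar Algorithm

We label each pair $(a,b)$ with $+$ or $-$. Informally, the label says whether player $i$ is pushed up or down from $b$ if we try to make her and the later spine players indifferent. This resembles the shooting method for boundary value problems.

Let $y_i(b)$ be the pure best response of the leaves of $i$ to $b$, with ties going to action 0. For a triple $(a,b,y)$, put $h_0=G_i(a,y,0)$ and $h_1=G_i(a,y,1)$. When $h_0\ne h_1$, let $c^*=h_0/(h_0-h_1)$ be the zero of $G_i(a,y,\cdot)$. Define, backward from $i=m$,

$$
\mu_i(a,b,y)=\begin{cases}
+ & \text{if } h_0,h_1\ge0,\\
- & \text{if } h_0,h_1\le0,\text{ not both zero},\\
\operatorname{sign}(h_1-h_0)\cdot\ell_{i+1}(b,c^*) & \text{if } h_0h_1<0,
\end{cases}\tag{3}
$$

$$
\ell_i(a,0)=+,\qquad \ell_i(a,1)=-,\qquad \ell_i(a,b)=\mu_i(a,b,y_i(b))\ \text{ for } 0<b<1.
$$

For $i=m$ we have $h_0=h_1$, so the recursion stops. We set $\ell_{m+1}(a,1)=-$, and $\ell_{m+1}=+$ elsewhere.

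The third line of (3) also gives the correct value when exactly one of $h_0,h_1$ is zero. If $h_0=0$, then $c^*=0$ and it gives $\operatorname{sign}(h_1)$. If $h_1=0$, then $c^*=1$ and it gives $\operatorname{sign}(h_0)$.

**Definition 3** *A **bracket** for $i$ is an axis-parallel segment contained in $U_i$ whose two ends have different labels $\ell_i$.*

The segment $\{0\}\times[0,1]$ is a bracket for 1.

**Lemma 4** *From a bracket for $i\le m$, one can compute a bracket for $i+1$.*

*Proof.* Consider triples $(a,b,y)$ with $(a,b)$ in the bracket and $y$ a best response to $b$. We join the two ends of the bracket, each taken with $y=y_i(b)$, by a polygonal *route* of such triples in which one coordinate changes at a time.

If $b$ is constant on the bracket, one edge suffices. Otherwise, move $b$ from one end to the other, pausing wherever a leaf must switch actions. That leaf is indifferent there, so it can switch continuously while everything else stays fixed. Each leaf switches at most once. With $d_i$ leaves, the route has at most $2d_i+1$ edges, and $y$ is pure at its corners.

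*Case 1 (truncation): $\mu_i$ and $\ell_i$ disagree at an end of the route.* This requires $b\in\{0,1\}$.

Suppose $b=0$ and $\mu_i=-$. Every $c\in[0,1]$ with $G_i(a,y,c)\le0$ gives $(0,c)\in U_{i+1}$.

- If $h_0,h_1\le0$, take $\{0\}\times[0,1]$.
- If $h_0<0<h_1$, then $\ell_{i+1}(0,c^*)=-$. Take $\{0\}\times[0,c^*]$.
- If $h_1<0<h_0$, then $\ell_{i+1}(0,c^*)=+$. Take $\{0\}\times[c^*,1]$.

Each of these is a bracket. If $b=1$ and $\mu_i=+$, take the segment of points $(1,c)$ with $G_i(a,y,c)\ge0$. It is $\{1\}\times[0,1]$, or $\{1\}\times[c^*,1]$ with label $+$ at $c^*$, or $\{1\}\times[0,c^*]$ with label $-$ at $c^*$. Again it is a bracket.

*Case 2 (filling in): they agree at both ends.* Then $\mu_i$ differs at the two ends. Along each edge, $h_0$ and $h_1$ are affine. Subdivide the edge at the at most two points where one of them changes sign, and choose a piece whose ends have different $\mu_i$.

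Suppose $b$ varies on this piece. Then $h_0$ and $h_1$ are constant, so the third line of (3) must apply, with a fixed $c^*$. Player $i$ is indifferent when $c=c^*$, so the segment traced by $(b,c^*)$ lies in $U_{i+1}$. By (3), its ends have different labels.

Suppose instead that $b$ is constant. If $h_0=h_1=0$ somewhere on the piece, take $\{b\}\times[0,1]$. Otherwise $(h_0,h_1)$ stays in one closed quadrant and avoids the origin. This is not the first or third quadrant, since $\mu_i$ would then be constant. So $h_1-h_0$ has a constant nonzero sign, $c^*$ varies continuously in $[0,1]$, and the third line of (3) is valid throughout.

Let $c'$ and $c''$ be the values of $c^*$ at the ends of the piece. Then $(b,c')$ and $(b,c'')$ have different labels. By the intermediate value theorem, the segment joining them lies in $U_{i+1}$. ∎

Algorithm 1 applies the lemma along the spine and then reads off strategies in reverse.

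---
**Algorithm 1** bracketNash

$I_1\leftarrow\{0\}\times[0,1]$
**for** $i=1$ to $m$ **do**
  compute $I_{i+1}$ from $I_i$ by Lemma 4
  $E_i\leftarrow$ the end, or the undivided edge, of the route that was used
$(x_m,x_{m+1})\leftarrow$ an end of $I_{m+1}$
**for** $i=m$ down to $1$ **do**
  find $(a,x_i,y)\in E_i$ satisfying (2) with $b=x_i$ and $c=x_{i+1}$
  set $x_{i-1}\leftarrow a$, and let the leaves of $i$ play $y$
**return** the strategies

---

In the example of Section 1.2, the brackets are $\{0\}\times[0,1]$, $[0,1]\times\{1/2\}$, $\{1/2\}\times[0,1]$ and $\{1\}\times[0,1]$. The second loop obtains $x_3=1$ and $x_2=1/2$, and then solves $G_2=0$ to get $x_1=1/4$.

*Proof of Theorem 1.* Treat each connected component separately. The second loop maintains $(x_i,x_{i+1})\in I_{i+1}$, so the triple it needs exists by the proof of Lemma 4. The triple is immediate if $E_i$ is an end or if $b$ varies along $E_i$. Otherwise, we solve the linear equation $G_i=0$ in the varying coordinate, taking an end of $E_i$ if the equation is vacuous. Every player receives a best response.

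The routes have $O(n)$ corners and subdivision points in total, and each label takes $O(n)$ operations. This gives the $O(n^2)$ bound.

It remains to bound the lengths of the numbers. Call a map *simple* if it is a ratio of two affine functions whose coefficients are fixed signed sums of values of some $G_i$ at pure profiles. Applying a simple map increases a number's length by at most an additive term polynomial in the input length.

At a corner, $y$ is pure, so $c^*$ is a simple function of $a$. At a subdivision point, one of $h_0,h_1$ vanishes, so the label needs no recursion and $c^*$, if defined, is 0 or 1. Hence every coordinate of a bracket's end, and every number in the recursion (3), comes from 0, 1 or a leaf's indifference point by $O(n)$ simple maps.

In the second loop, $x_{i-1}$ is either such a coordinate or a simple function of $x_{i+1}$. A leaf's fractional strategy is computed once and never reused. So all lengths are polynomial. ∎

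## 3 PPAD-hardness at Pathwidth Two

We now use indifference to carry two real numbers along two parallel paths. We first state the search problem, then evaluate it with a two-register program, and finally turn the program into a game.

### 3.1 A Search Problem in the Plane

Chen and Deng (2009) proved the following problem PPAD-hard. A Boolean circuit colors $\{0,\dots,M\}^2$ with colors 1, 2 and 3. The left side has color 1, the rest of the bottom side has color 2, and the rest of the boundary has color 3. The goal is to find a unit square whose corners have all three colors.

Assign the vectors $(1,0)$, $(0,1)$, $(-1,-1)$ to the three colors, and interpolate bilinearly on each unit square. Extend the result to $\phi:\mathbb R^2\to\mathbb R^2$ by first projecting onto $[0,M]^2$. Then:

- $\phi_i(z)\ge0$ if $z_i\le0$, and $\phi_i(z)\le0$ if $z_i\ge M$.
- $|\phi_i(z)-\phi_i(z')|\le4\|z-z'\|_\infty$.
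- $\|\phi\|_\infty\ge1/3$ on any unit square that lacks a color, since $\phi$ there lies on the segment between two of the vectors.

Let $N$ be the least power of two with $N\ge128M$. For $k\in\{0,\dots,N-1\}^2$, put $z(k)=(k-(1,1))/16$. Define $\lambda_i(k)=+1$ if $z_i(k)\le0$, and $\lambda_i(k)=-1$ if $z_i(k)\ge M$. Otherwise let it be the sign of $\phi_i(z(k))$, with zero counted as $+1$. Each $\lambda_i$ has a polynomial-size circuit, and $\lambda_i(k)\phi_i(z(k))\ge0$ always.

A point $p\in[0,1]^2$ has five *samples*,

$$\xi^j=\tfrac N2\,p+\tfrac j5(1,1),\qquad k^j=\lfloor\xi^j\rfloor,\qquad j=0,\dots,4.$$

A sample is *good* if both its coordinates are at least $1/10$ from every integer. Each coordinate spoils at most one sample, so at least three are good.

**Lemma 5** *Suppose that, for $i=1,2$:*

1. *$F_i$ is within $1/2$ of a sum of five numbers in $[-1,1]$, of which the $j$th is $\lambda_i(k^j)$ whenever sample $j$ is good;*
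2. *$(p_i'-p_i)F_i\le1/(2N)$ for every $p_i'\in[0,1]$.*

*Then any unit square containing the projection of $z(k^0)$ has all three colors.*

*Proof.* Suppose $\lambda_i=+1$ on all good samples. Then $F_i\ge3-2-1/2=1/2$. Also $p_i<1/2$, since otherwise every sample has $\lambda_i=-1$. Taking $p_i'=1$ contradicts the second hypothesis.

Suppose $\lambda_i=-1$ on all good samples. Then $F_i\le-1/2$. Also $p_i>1/N$, since otherwise every $k^j_i\le1$ and every sample has $\lambda_i=+1$. Taking $p_i'=0$ gives a contradiction.

So each $\phi_i$ takes a nonnegative and a nonpositive value among the points $z(k^j)$. These points are within $1/16$ of $z(k^0)$. Hence $\|\phi(z(k^0))\|_\infty\le1/4<1/3$. ∎

### 3.2 Two-register Programs

A *program* acts on real registers $s$ and $t$. Writing $z^+=\max(z,0)$, it has three kinds of instruction, all with rational constants.

- **Linear:** $u\leftarrow\alpha u+\beta+\gamma w$, where $u$ is either register, $w$ is the other, and $\alpha\ne0$.
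- **Bend:** $s\leftarrow s+\gamma(t-\theta)^+$.
- **Test:** observe the sign of $s$, changing nothing.

Linear instructions and bends are bijections of the plane, with inverses of the same kinds. The sequence $s\leftarrow s+t$, $t\leftarrow s-t$, $s\leftarrow s-t$ swaps the registers, so either register can be bent by the other.

**Lemma 6** *For $i=1,2$, one can construct in polynomial time a program $\Pi_i$ with five tests, numbered $0,\dots,4$, with the following property. If it starts from $(s,t)=p\in[0,1]^2$ and sample $j$ is good, then $\lambda_i(k^j)\,s\ge1$ at test $j$.*

*Proof.* Fix $j$, and suppose sample $j$ is good. Let $\rho,\rho'\in[1/10,9/10]$ be the fractional parts of the coordinates of $\xi^j$. We say that the registers *hold* the bit strings $X,Y$ if

$$s=\frac{X+\rho}{2^{|X|}},\qquad t=\frac{Y+\rho'}{2^{|Y|}},$$

where the strings are read as binary integers. View them as stacks with the most significant bit on top.

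Convert the circuit for $\lambda_i$ into one made of NOT and Toffoli gates, with extra wires initialized to zero (Toffoli 1980). Two linear instructions make the registers hold $X=k_1^j$, preceded by those zeros, and $Y=k_2^j$. Let $L=|X|+|Y|$ and $\eta=2^{-L}/10$.

For $b\le\min(3,|X|)$ and a permutation $\pi$ of $\{0,\dots,2^b-1\}$, consider the *move*

$$s\leftarrow2^bs,\qquad t\leftarrow t+\pi(\lfloor s\rfloor),\qquad s\leftarrow s-\pi^{-1}(\lfloor t\rfloor),\qquad t\leftarrow t/2^b.$$

It pops $b$ bits from $X$, applies $\pi$, and pushes the result onto $Y$. Every number whose floor is taken lies in $(0,8)$. It also has the form $(\text{integer}+\rho)/2^e$ or $(\text{integer}+\rho')/2^e$ with $0\le e\le L$, so it is at least $\eta$ from every integer.

On such numbers, any function of $\lfloor z\rfloor$ is a constant plus a linear combination of the ramps

$$\frac{(z-l+\eta)^+-(z-l-\eta)^+}{2\eta},\qquad l=1,\dots,7.$$

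So a move takes a constant number of instructions. The same holds with the two stacks exchanged.

Regard the reverse of $Y$, followed by $X$, as a tape with a head between them. One-bit moves shift the head in either direction. A three-bit move applies any permutation of $\{0,1\}^3$ to three adjacent cells. Adjacent transpositions bring any three cells together, so polynomially many moves simulate the circuit.

Finally, shift the head until the output bit is on top of $X$, where a 1 stands for $\lambda_i=+1$. The instruction $s\leftarrow(2s-1)/\eta$ then gives $\lambda_i(k^j)s\ge1$.

Call this program $\Pi_{ij}$. Its instructions do not depend on $p$, and it is a bijection of the plane. Let $\Pi_i$ run $\Pi_{ij}$, a test, and $\Pi_{ij}^{-1}$, for $j=0,\dots,4$ in turn. Each round restores $p$, whether or not its sample was good. ∎

### 3.3 The Game

We identify a player's two actions with the ends of an interval, and a mixed strategy with its mean, which we call her *value*. Any expression that is affine in each player's value separately is the expected payoff of a payoff table.

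A *link* consists of two adjacent players, a *register player* with value $p$ and a *controller* with value $q$. Their payoffs are, respectively,

$$p\,(q^*-q)\qquad\text{and}\qquad q\,(p-p^*).$$

The *forward target* $p^*$ depends on the controller's other neighbors. The *backward target* $q^*$ depends on the register player's other neighbors. We require their intervals to contain $[p^*-1,p^*+1]$ and $[q^*-1,q^*+1]$, respectively, whatever the other players do. This is a form of the arithmetic gadget of Daskalakis et al. (2009) that carries a number in each direction.

**Lemma 7** *In an $\epsilon$-equilibrium, every link satisfies $|p-p^*|+|q-q^*|\le2\epsilon$.*

*Proof.* Let $\kappa=(p-p^*)(q-q^*)$ and $e\in[-1,1]$. Moving to $p^*+e$ improves the register player's payoff by $\kappa+e(q^*-q)$. Moving to $q^*+e$ improves the controller's by $-\kappa+e(p-p^*)$. Hence $\kappa+|q-q^*|\le\epsilon$ and $-\kappa+|p-p^*|\le\epsilon$. Add the two inequalities. ∎

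**The arms.** The game has two *central* players, with values $p_1,p_2\in[0,1]$, and two *arms*. Each arm consists of two paths of links, the $s$-lane and the $t$-lane, one starting at each central player. In arm $i$, the $s$-lane starts at central player $i$. Arm 1 runs $\Pi_1$. Arm 2 runs a swap followed by $\Pi_2$.

An arm is a sequence of *columns*. Each column appends one link to each lane, controller first. The following defaults apply.

- A forward target is the previous register value on its lane, initially the central player's value.
- A backward target on the $t$-lane is 0.
- A backward target on the $s$-lane is the value of the next controller on that lane, or 0 at the end.

A column that uses only the defaults is a *copy*. There are three other kinds, and we place a copy before each of them. Below, $s$ and $t$ are the previous column's register values, and $s'$ and $t'$ are the new ones.

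- A *linear column* gives the $u$-lane the forward target $\alpha u+\beta+\gamma w$. An edge joins its controller to the previous register player of the other lane.
- A *test column* attaches a leaf to the new $s$-register player. The leaf has value $r\in[0,1]$ and payoff $rs'$. We add $2r-1$ to the backward target on the $s$-lane.
- A *scaling column* attaches a leaf to the new $t$-register player. The leaf has value $r\in[0,1]$ and payoff $r(t'-\theta)$. The backward target on the $t$-lane is $r$. An edge joins the column's two controllers. The forward target on the $s$-lane is $(1+\delta g)s$, where $g$ is the value of the $t$-controller and $\delta>0$ is chosen below.

Linear instructions and tests each use their own kind of column. A bend uses a scaling column between two linear ones:

$$s\leftarrow s+\frac\gamma\delta(t-\theta),\qquad s\leftarrow(1+\delta g)s,\qquad s\leftarrow s-\frac\gamma\delta(t-\theta).\tag{4}$$

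Let $F_i$ be the value of the first controller on the $s$-lane of arm $i$. Central player $i$ has payoff $p_iF_i$.

The intervals required for links can be chosen without circularity. Controllers on $t$-lanes use $[-2,2]$. Those on $s$-lanes are chosen from the end of the arm backward, and those of register players from the center forward. All endpoints have polynomial length, provided $\delta$ does.

**The graph.** It consists of two paths, one through each central player, together with leaves and noncrossing edges between the paths. It is therefore outerplanar. The copies ensure that each path vertex has at most one neighbor off its path, so the maximum degree is three.

To bound the pathwidth, place a marker on each path. Advance the markers one step at a time from one end to the other, visiting every cross edge. Each step, and each leaf, needs one bag holding the two marked vertices and one more. The pathwidth is at most two.

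*Proof of Theorem 2.* Let each arm have at most $T$ instructions, and let $\Lambda\ge2$ bound their Lipschitz constants in the maximum norm. Choose $B\ge1$ so that all registers stay within $[-B+1,B-1]$ in every exact run from $[0,1]^2$. These bounds can be computed and have polynomial length. Put

$$\zeta=\frac1{2T\Lambda^T},\qquad\delta=\frac{\zeta}{2B}.$$

Consider an $\epsilon$-equilibrium with $\epsilon\le1$. We claim that an instruction starting from values in $[-B,B]$ is executed with error at most $\delta B+C\epsilon$, for a computable $C\ge 1$ of polynomial length. For linear instructions and tests, this follows directly from Lemma 7.

For a bend, let $z=t-\theta$ at its start. If every link met its targets exactly, then $g=r$, and (4) would turn $s$ into

$$(1+\delta r)\Big(s+\frac\gamma\delta z\Big)-\frac\gamma\delta z=s+\gamma rz+\delta rs.$$

The last term has magnitude at most $\delta B$. The leaf's payoff is within $\epsilon$ of her best, so $rz'$ is within $\epsilon$ of $(z')^+$, where $z'=t'-\theta$ is the number she sees. Lemma 7 gives $|z'-z|=O(\epsilon)$, and hence $|rz-z^+|=O(\epsilon)$. This holds even at $z=0$, where the leaf may do anything. The links add a constant number of errors of size at most $2\epsilon$, each multiplied by a factor polynomial in $B$, $1/\delta$, $|\gamma|$ and $|\theta|$. The claim follows.

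Now take

$$\epsilon=\min\Big\{\frac{\zeta}{2C},\ \frac1{2N},\ \frac1{24T+40}\Big\}.$$

Each instruction that starts in $[-B,B]^2$ has error at most $\zeta$. By induction, the registers stay within $T\Lambda^T\zeta=1/2$ of the exact run from $(p_1,p_2)$, and so they do remain in $[-B,B]^2$.

Suppose sample $j$ is good. By Lemma 6, the leaf at test $j$ of arm $i$ sees a value of sign $\lambda_i(k^j)$ and magnitude at least $1/2$. Her contribution $2r-1$ is therefore within $4\epsilon$ of $\lambda_i(k^j)$. Every other test contributes a number in $[-1,1]$.

An arm has at most $6T$ columns, so Lemma 7 puts $F_i$ within $12T\epsilon$ of the sum of the five contributions. Since $(12T+20)\epsilon\le1/2$, the first hypothesis of Lemma 5 holds. The second holds because neither central player can improve by more than $\epsilon\le1/(2N)$. So $(p_1,p_2)$ yields a square with all three colors.

Payoffs can be normalized to $[0,1]$ by rescaling them together with $\epsilon$. ∎

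### 3.4 Polymatrix Games

Only the scaling column has a payoff term that involves two neighbors at once. We can remove it at the cost of one unit of width.

**Corollary 8** *Finding an exact equilibrium of a two-action polymatrix game of pathwidth at most three and maximum degree three is PPAD-complete.*

*Proof.* Implement a bend by a single column, preceded by a copy, with forward target $s+\gamma y$ on the $s$-lane. Join the previous $t$-register player to the new $s$-controller by a path through two new players. In order, their values are $r\in[0,1]$ and $y\in[0,R]$, and their payoffs are $r(y-z)$ and $y(1/2-r)$. Here $z=t-\theta$, and $R$ exceeds every possible $|z|$.

In an equilibrium, $y<z$ would force $r=0$ and then $y=R$, which is impossible. If $y>z$, then $r=1$ and $y=0$. Hence $y=z^+$. The programs run exactly, and Lemma 5 applies as before. Each new path fits in a bag of four vertices. ∎

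## 4 Conclusion

For two-action graphical games, pathwidth two is exactly where finding an equilibrium becomes PPAD-complete. At pathwidth one, the sets of attainable strategies may be exponentially complex, but one labeled segment can be carried through every truncation and filling step. At pathwidth two, a pair of registers is enough to evaluate a circuit and recover its input afterward.

Our results leave two related questions unresolved. They do not classify two-action games on trees that are not caterpillars. For polymatrix games, they show only that the threshold is two or three, unless PPAD problems can be solved in polynomial time.
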